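\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\def\g{\gamma}
\def\vol{\mathrm{vol}}

\begin{document}

\title{On the Hamiltonization of the Routh sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the equations of the nonholonomic Routh sphere on $S^2\times\mathbb R^3$ are conformally Hamiltonian with respect to a smooth Poisson bivector of rank four. In a gravitational field they always are. The representation holds on the whole phase space, including homoclinic orbits and unstable precessions, and the bracket is isomorphic to the Lie--Poisson bracket on $e^*(3)$. Without gravity such a representation exists if and only if the ball is balanced or its parameters satisfy one algebraic relation. In these cases the bracket is explicit and linear in momenta.
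\end{abstract}

\section{Introduction}

Let a dynamical system on a manifold $\mathcal M$ be given by a vector field $X$. It is called conformally Hamiltonian if
\begin{equation}\label{cham}
X=N\,PdF,
\end{equation}
where $P$ is a Poisson bivector, $F$ is a function and $N$ is a positive function. All three are required to be $C^\infty$. After a change of time such a system is Hamiltonian. The best known nonholonomic example is the Chaplygin ball \cite{bm01}.

For the Routh sphere, reduction by the motions of the plane gives $\mathcal M=S^2\times\mathbb R^3$. After a further reduction by the axial symmetry the system is Hamiltonian with a bracket of rank two \cite{bm02,ram,bal,gnm}. On $\mathcal M$ itself, Bizyaev and Tsiganov \cite{bt} found brackets of rank four, linear in momenta, for which
\[
X=g_1PdH_1+g_2PdH_2 ,
\]
where $H_1,H_2$ are integrals in involution. They obtained the form (\ref{cham}) on the zero level of the Jellett integral, and showed that their class of linear bivectors does not provide it in general. See also the survey \cite{bmt}.

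For systems with an invariant measure, the form (\ref{cham}) is available near a regular torus and near a periodic orbit \cite{bbm11}. For homogeneous systems the Hojman construction gives it, with rank two, away from zero energy \cite{bbm16}. These results do not reach the singular fibres of the heavy Routh sphere, which include focus-focus fibres \cite{cus}. In \cite{bkk} it is shown that monodromy does not obstruct Hamiltonization of the rolling ellipsoid of revolution, and the existence of a bracket of rank four is left open.

Below we solve the rank four problem for the Routh sphere, with no ansatz for $P$, $F$ or $N$. Let $m$ and $R$ be the mass and radius of the ball, $I_1=I_2$ and $I_3$ its central moments of inertia, $a$ the displacement of its centre of mass and $\mathrm g\ge0$ the gravitational acceleration. We assume only the physical inequalities $0\le a<R$ and $0<I_3\le 2I_1$, and put
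\[
\Delta=(I_3-I_1)(I_3+mR^2)-mI_3a^2 .
\]

\begin{thm}
\begin{enumerate}
\item[\rm(a)] If $\mathrm g a>0$, then (\ref{cham}) holds on all of $\mathcal M$ with a bivector $P$ isomorphic to the Lie--Poisson bivector of $e^*(3)$. The Jellett integral is its Casimir function, and the Routh integral generates the axial symmetry.
\item[\rm(b)] If $a\Delta=0$, then for every $\mathrm g$ the form (\ref{cham}) holds on all of $\mathcal M$ with an explicit bivector of rank four, linear in momenta.
\item[\rm(c)] If $\mathrm g=0$ and $a\Delta\neq0$, then (\ref{cham}) cannot hold near the set of rest states with a bivector that has rank four at one of these states. Nor can it hold there with any $P$ if $F$ is the energy.
\end{enumerate}
Thus a representation (\ref{cham}) of constant rank four exists if and only if $\mathrm g>0$ or $a\Delta=0$.
\end{thm}

The case $a=0$ is known \cite{bm01}. Parts (b), (a) and (c) are proved in Sections 3, 4 and 5, respectively.

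\section{The Routh sphere}

In the body frame let $\g$ be the unit vertical vector, $\omega$ the angular velocity and $\mathbf I=\mathrm{diag}(I_1,I_1,I_3)$. The vector $r=R\g+ae_3$ goes from the contact point to the centre of mass, whose height is $(r,\g)$. With $M=\mathbf I\omega+m\,r\times(\omega\times r)$ and $\mu=m\mathrm ga$, the field $X$ is defined by \cite{rou,bm02}
\[
\dot M=M\times\omega+m\dot r\times(\omega\times r)+\mu\,\g\times e_3,\qquad \dot\g=\g\times\omega .
\]
From now on we choose units with $m=R=1$ and write
\begin{gather*}
u=\g_3,\quad x=1-u^2,\quad z=u+a,\quad \sigma=\g_1\omega_1+\g_2\omega_2,\quad w=\dot u=\g_1\omega_2-\g_2\omega_1,\\
B=I_1+x+z^2,\qquad D=I_3+1+au,\qquad g=\sqrt{I_1I_3+I_1x+I_3z^2}.
\end{gather*}
The energy and the integrals of Jellett and Routh are
\[
H=\tfrac12(M,\omega)+\mu u,\qquad C=(M,r)=I_1\sigma+I_3z\omega_3,\qquad K=g\,\omega_3 .
\]
A prime denotes the derivative in $u$ at fixed $K$ and $C$. We shall use the identities
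\begin{equation}\label{id}
gg'=I_3z-I_1u,\quad g^2-zgg'=I_1D,\quad g''=\frac{I_1\Delta}{g^3},\quad g^2=I_3B+(I_1-I_3)x .
\end{equation}

Let $\g_1=\sqrt x\sin\varphi$ and $\g_2=\sqrt x\cos\varphi$. The field $Z=\partial_\varphi$ generates the simultaneous rotation of $\g$ and $\omega$ about $e_3$. It vanishes exactly on the two lines of \emph{vertical rotations} $\g=\pm e_3$, $\omega\parallel e_3$. Put
\[
n=g\sigma=(gC-I_3zK)/I_1 .
\]
Substitution gives the classical separation of variables \cite{rou,cus,gpr}:
\begin{equation}\label{sep}
H=\frac{Bw^2}{2x}+V,\quad
V=\frac{n^2}{2I_3x}+\mu u+\frac{K^2}{2I_1}-\frac{C^2}{2I_1I_3},\quad
g\dot\varphi=K-\frac{un}{x}.
\end{equation}

A \emph{fibre} is a connected component of a level set of the proper map $\Phi=(H,K,C)$. Fibres correspond to the components of the \emph{Hill set} $\{u\in[-1,1]:V\le H\}$. Here $V(\pm1)$ is finite only if $n(\pm1)=0$. The critical points of $\Phi$ are the vertical rotations and the precessions $w=V'=0$, $|u|<1$.

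\subsection{Relative equilibria}

At a precession with $n\ne0$, which is automatic for $\mu>0$, put $s=n/x$ and $t=I_3\mu/s^2$. The equation $V'=0$ reads $n'=-s(u+t)$. By (\ref{id}),
\begin{equation}\label{nid}
n-zn'=CD/g,\qquad gn'-g'n=-I_3KD/g,\qquad n''=C\Delta/g^3 .
\end{equation}
Hence, with $\delta=(I_3-I_1-a^2)u-a$, at such a precession
\begin{gather}
C=\frac{gs\,(1+au+tz)}{D},\qquad g\dot\varphi=\frac{s\,(g^2t-I_3\delta)}{I_3D},\label{prec}\\
\frac{I_3V''}{s^2}=\frac{t^2-2ut+1}{x}+\frac{\Delta\,(1+au+tz)}{g^2D}.\label{vpp}
\end{gather}

Let $\mu>0$. At a lower vertical rotation $V'(-1)=\mu+n'(-1)^2/4I_3>0$. At an upper one
\[
V'(1)=\mu-n'(1)^2/4I_3,\qquad n'(1)=-I_3D\omega_3/g .
\]
Let $S_0$ be the segment of upper vertical rotations with $V'(1)\ge0$. Let $S_1$ be the set of precessions with $V''\le0$, and put $S=S_0\cup S_1$. The set $S_1$ is nonempty for small $I_3$, as (\ref{vpp}) shows near $t=u=1$.

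\begin{prop}\label{p-rel}
Let $\mu>0$.
\begin{enumerate}
\item[\rm(i)] The set $S$ is compact.
\item[\rm(ii)] On $S_1$ we have $C\dot\varphi>0$, and $|\dot\varphi|$ is bounded away from zero.
\item[\rm(iii)] Each level of $(K,C)$ contains at most one $Z$-orbit of $S$.
\item[\rm(iv)] Each level of $C$ contains finitely many $Z$-orbits of equilibria of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\Delta\ge0$. For $z\ge0$ the right side of (\ref{vpp}) is positive. For $z<0$ we have $|z|<1$ and $|z|\le1+au$, so $(I_3+1)|z|\le D$. Also $\Delta\le I_1(I_3+1)$ and $g^2>I_1x\ge I_1(1+u)$. The second term of (\ref{vpp}) is therefore at least $-t/(1+u)$, while the first is positive and at least $2t/(1+u)$. So $S_1$ is empty and (i)--(iii) hold.

Now let $\Delta<0$. Then $|\Delta|<I_1(I_3+1)$ and $g^2\ge I_1(I_3+1)x$, so $x|\Delta|<g^2$. Thus $V''\le0$ implies
\begin{equation}\label{uns}
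0<D\,(t^2-2ut+1)<1+au+tz .
\end{equation}
Since $D=I_3+1+au$, this confines $t$ to a compact subset of $(0,\infty)$. Then (\ref{vpp}) gives $(t-u)^2\le\mathrm{const}\cdot x$. So the only limit point of $(u,t)$ with $|u|=1$ is $(1,1)$. There $n\to0$ and $n'^2\to4I_3\mu$, which is an end of $S_0$. This proves (i).

By (\ref{prec}) and (\ref{uns}), $C$ has the sign of $s$. For (ii) it remains to check that $g^2t>I_3\delta$ on $S_1$ and at $(1,1)$. From $\Delta<0$ we get $I_3-I_1<a^2$, so $\delta<0$ for $u\ge0$. For $u<0$ we have $\delta<I_1$, and (\ref{uns}) gives $tz>I_3$. Then $0<z<1-|u|<x$ and $g^2t>I_1xI_3/z>I_1I_3>I_3\delta$.

For (iii) we may assume $(K,C)\ne0$. Put $Q=n^2/2I_3$ and regard $\varrho=(1-u)^3V''$ as a function of $y=\bigl((1-u)/(1+u)\bigr)^3\in[0,\infty)$. Partial fractions show that
\[
\varrho(0)=Q(1),\qquad \lim_{y\to\infty}\varrho/y=Q(-1)\ge0 .
\]
They also show that $\varrho$ would be linear in $y$ for any cubic polynomial $Q$. So the fourth order operator $Q\mapsto\varrho_{yy}$ annihilates cubics, and it is a positive function times $d^4/du^4$. By (\ref{id}),
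\[
Q''''=3CK\Delta\,\varpi/g^7,\qquad \varpi=z\Delta+4gg'D .
\]

The function $g$ is concave and $gg'=aI_1$ at $z=0$. Hence $\varpi>0$ for $z\le0$. If $I_3<I_1$, then $\varpi$ is a concave quadratic polynomial. If $I_3\ge I_1$ and $z>0$, then $gg'\ge aI_1$, $D>az$ and $|\Delta|\le2a^2I_1$, so $\varpi>0$. Consequently, as $y$ grows, $\varrho_{yy}$ can change sign only from $+$ to $-$ if $CK>0$, and only from $-$ to $+$ if $CK\le0$.

We claim that $\{\varrho\le0\}$ is an interval. Otherwise $\varrho_y(y_1)>0>\varrho_y(y_2)$ for some $y_1<y_2$, with $\varrho\le0$ somewhere before $y_1$. If $CK>0$, then $\varrho$ is concave beyond $y_2$, contradicting $\lim\varrho/y\ge0$. If $CK\le0$, then $n(1)\neq0$ and $\varrho(0)>0$. So $\varrho_y<0$ somewhere before $y_1$, and $\varrho$ is convex beyond $y_1$. This contradicts $\varrho_y(y_2)<0$.

On this interval the analytic function $V'$ strictly decreases. It therefore has at most one zero there. If the level contains a point of $S_0$, then $\varrho(0)=0$ and $V'(1)\ge0$, so it has no zero there with $u<1$. This proves (iii).

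Finally, an equilibrium with $|u|<1$ has $\omega=(s/g)\g$ and $g^2t=I_3\delta$. Hence $C^2\delta=\mu(\g,\mathbf Ir)^2$. The left side has degree at most one in $u$ and the right side at least two, which gives (iv).
\end{proof}

\section{First Poisson bracket}

The Lie--Poisson bivector of $e^*(3)$ assigns to a function $F(\g,L)$ the field
\[
\dot\g=\g\times\partial_LF,\qquad \dot L=L\times\partial_LF+\g\times\partial_\g F .
\]
Its symplectic leaves in $S^2\times\mathbb R^3$ are the levels of $(L,\g)$. For $|u|<1$ their symplectic form is
\begin{equation}\label{om0}
\Omega_0=dp\wedge du+dL_3\wedge d\varphi,\qquad p=(\g_1L_2-\g_2L_1)/x ,
\end{equation}
with the convention $i_{X_F}\Omega_0=-dF$.

Put $q_1=(\g,\mathbf Ir)=I_1x+I_3uz$ and $q_2=(r,\mathbf Ir)=I_1x+I_3z^2$. Both are positive: if $uz<0$, then $q_1\ge I_1(1+2au+u^2)>0$. Let
\[
\lambda=\frac{I_1q_1}{q_2},\qquad \beta=\frac{ag}{I_1q_1},\qquad k_\pm=\frac{g(\pm1)}{I_3(a\pm1)},
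\]
and $\kappa_0=(k_++k_-)/2$, $\kappa_1=(k_+-k_-)/2>0$. The following bracket is, up to a constant factor, the one used in \cite{bt} on the level $C=0$. We need it on all of $\mathcal M$.

\begin{prop}\label{p-lin}
The equations
\[
L_3=K-\kappa_0C,\qquad (L,\g)=\kappa_1C,\qquad \g_1L_2-\g_2L_1=\lambda Bw/g
\]
define a smooth invertible linear change $\omega\mapsto L$ over the whole sphere. For the resulting Lie--Poisson bivector $P_0$ we have $P_0dC=0$, $P_0dK=Z$ and
\begin{equation}\label{dec}
X=\frac{\lambda}{g}\,Y,\qquad Y=P_0dH+fZ,\qquad f=C\beta(u).
\end{equation}
\end{prop}

\begin{proof}
The first two equations give
\[
\g_1L_1+\g_2L_2=I_1(\kappa_1+u\kappa_0)\,\sigma+\bigl(I_3z(\kappa_1+u\kappa_0)-ug\bigr)\omega_3 .
\]
At $u=\pm1$ the coefficient of $\omega_3$ vanishes, and that of $\sigma$ equals $I_1g/(I_3|z|)=\lambda B/g$. Hence
\[
L_i=(\lambda B/g)\,\omega_i+(b_1\sigma+b_2\omega_3)\g_i,\qquad i=1,2,
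\]
with analytic functions $b_1(u),b_2(u)$. The change is invertible for $|u|<1$, where $w,K,C$ are linear coordinates. At the poles it is diagonal with nonzero entries.

Now $p=\lambda Bw/(gx)$, so $\partial H/\partial p=gw/\lambda$. Further, $\partial H/\partial K=V_K=g(x\omega_3-z\sigma)/(I_1x)$ and $\dot\varphi=(x\omega_3-u\sigma)/x$. Since $q_2-q_1=I_3az$ and $zq_1-uq_2=I_1ax$, we get
\begin{equation}\label{phidot}
g\dot\varphi-\lambda V_K=agC/q_2=\lambda f .
\end{equation}
So the two sides of (\ref{dec}) agree on $u,\varphi,H,K,C$. These functions are local coordinates on a dense set.
\end{proof}

For $a=0$ we have $f=0$, and (\ref{dec}) is the form (\ref{cham}). There is a second explicit case. The relation $\Delta=0$ is known from the theory of the tippe top, where it makes $V$ rational \cite{rr}.

\begin{prop}\label{p-exc}
Let $\Delta=0$, and let $\tilde P$ be the Lie--Poisson bivector in the variables
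\[
\tilde L_i=\frac Bg\,\omega_i+\frac{I_1-I_3}{I_3g}\,\sigma\g_i\quad(i=1,2),\qquad
\tilde L_3=\frac Dg\,\omega_3-\frac{g'}{I_3}\,\sigma .
\]
Then
\[
X=\frac1g\,\tilde PdF,\qquad F=H+\frac{K^2}2\Bigl(\frac1{I_3}-\frac1{I_1}\Bigr)+\frac{C^2}{2I_1I_3}.
\]
\end{prop}

\begin{proof}
Here $g=D\sqrt{I_3/(I_3+1)}$, so $n$ is linear in $u$. By (\ref{id}),
\[
\g_1\tilde L_1+\g_2\tilde L_2=n/I_3,\qquad \tilde L_3=-n'/I_3,\qquad \g_1\tilde L_2-\g_2\tilde L_1=Bw/g .
\]
The change is invertible, as in the previous proof. The Casimir function $(\tilde L,\g)=n(0)/I_3$ and the momentum $\tilde L_3$ are linear combinations of $K$ and $C$. On a leaf, $\partial n/\partial\tilde L_3=-I_3u$, and (\ref{nid}) gives $\partial K/\partial\tilde L_3=I_3$. Since
\[
F=\frac{Bw^2}{2x}+\frac{n^2}{2I_3x}+\mu u+\frac{K^2}{2I_3},
\]
we find $\partial F/\partial\tilde L_3=K-un/x=g\dot\varphi$ and $\partial F/\partial p=gw$ in the coordinates (\ref{om0}). Both fields preserve $H,K,C$, so $gX=\tilde PdF$.
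\end{proof}

This proves part (b). Proposition \ref{p-exc} does not conflict with the negative result of \cite{bt}. That result concerns the six-dimensional space where $(\g,\g)$ is arbitrary, and there $\Delta$ depends on $(\g,\g)$.

\section{Second Poisson bracket}

In this section $\mu>0$. We remove the term $fZ$ from (\ref{dec}) in two steps. First we deform $\Omega_0$ so that $f$ becomes a function of the integrals near the non-elliptic singular fibres. Then we average over the other fibres and absorb the result into the Hamiltonian.

All functions and forms below are $Z$-invariant. Forms are defined along the leaves $C=\mathrm{const}$ and depend smoothly on $C$, and $d$ is the differential along the leaves. A form is \emph{basic} if $i_Z$ annihilates it.

Let $\mathcal R$ be the quotient by the rotations of the complement of the vertical rotations. Its leaves carry the volume form $\vol=dp\wedge du\wedge dK$. The levels $\Sigma$ of $(K,C)$ in $\mathcal R$ are surfaces with area form $dp\wedge du$. Both forms extend over $u=\pm1$ by symplectic reduction.

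Let $\mathcal B$ be the union of the fibres that meet $S$. It is compact, and every neighbourhood of it contains one that is a union of fibres. By Proposition \ref{p-rel}(iii), each $\Sigma$ meets at most one fibre of $\mathcal B$. Modulo rotations, such a fibre consists of one point of $S$ and at most two homoclinic \emph{loops}.

For a basic 1-form $\alpha$ put $\Omega_\alpha=\Omega_0+d\alpha$. Then
\[
\Omega_\alpha^2=\rho_\alpha\Omega_0^2,\qquad d\alpha\wedge dK=(\rho_\alpha-1)\vol,\qquad i_Z\Omega_\alpha=-dK .
\]
At the vertical rotations $d\alpha=0$ and $\rho_\alpha=1$, because $i_Zd\alpha=0$ and $Z$ has a nondegenerate zero on the leaf.

Suppose that $\rho_\alpha>0$, and denote the Hamiltonian fields of $\Omega_\alpha$ by $X^\alpha$. Writing $d\alpha\wedge dH=-e\,\vol$, we get $i_Y\Omega_\alpha=-\rho_\alpha dH-(f+e)\,dK$. Thus
\begin{equation}\label{fal}
Y=\rho_\alpha\bigl(X^\alpha_H+f_\alpha Z\bigr),\qquad f_\alpha=(f+e)/\rho_\alpha .
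\end{equation}
The function $f_\alpha$ is smooth on all of $\mathcal M$. Indeed, by Hadamard's lemma a smooth field parallel to the linear rotation $Z$ is a smooth multiple of $Z$. For a function $\tau$ of the integrals, the condition $f_\alpha=\tau$ is the linear equation
\begin{equation}\label{main}
d\alpha\wedge\theta=(f-\tau)\,\vol,\qquad \theta=dH+\tau\,dK .
\end{equation}

\subsection{Vertical rotations}

\begin{prop}\label{p-top}
There are a smooth function $\tau(H,K,C)$ on $\mathbb R^3$, bounded for bounded $C$, and a compactly supported basic form $\alpha_0$ with the following properties: $\rho_{\alpha_0}>0$, equation (\ref{main}) holds near $S_0$, and $C(V_K+\tau)>0$ on $S_1$.
\end{prop}

\begin{proof}
Completing the square gives $V=(K-k)^2/2A+U$, where
\[
A=I_1^2x/q_2,\qquad k=gzC/q_2,\qquad U=\mu u+C^2/2q_2 .
\]
For a constant $\tau$ put
\[
\xi=I_1\sqrt{B/q_2}\;w,\quad \eta=K-k+\tau A=A(V_K+\tau),\quad U_\tau=U+\tau k-\tau^2A/2 .
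\]
Then
\begin{equation}\label{sq}
H+\tau K=\frac{\xi^2+\eta^2}{2A}+U_\tau(u),\qquad p=\frac{j\,\xi}{A},
\end{equation}
where $j=I_1\lambda\sqrt{B/q_2}/g$ is a positive analytic function of $u$. With $\psi=\arg(\xi+i\eta)$ it follows that
\begin{equation}\label{ler}
\vol=j\,du\wedge d\psi\wedge\theta .
\end{equation}

Take a point of $S_0$ and $\tau=f(1)$. By (\ref{sep}) and (\ref{phidot}), $\lambda(V_K+f)$ tends to $K+n'(1)/2$ as $u\to1$. Differentiating $V+\tau K=A(V_K+\tau)^2/2+U_\tau$ at $u=1$, we get
\[
U_\tau'(1)=V'(1)+\frac{|A'(1)|}{2\lambda^2}\Bigl(K+\frac{n'(1)}2\Bigr)^2 .
\]
At $u=1$ we have $K+n'/2=I_3(2B-D)\omega_3/2g$, and
\[
2B-D=2I_1-I_3+(1+a)(1+2a)>0 .
\]
Since $\omega_3\ne0$ where $V'(1)=0$, we conclude that $U'_\tau(1)>0$ on $S_0$.

Now let $\tau$ vary. For $v$ near $1$ define the analytic function
\[
\tau_*(v)=\int_1^v jf\,du\Big/\int_1^v j\,du,\qquad \tau_*(1)=f(1).
\]
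Consider the equation $H+\tau_*(v)K=U_{\tau_*(v)}(v)$. On $\Phi(S_0)$ it has the solution $v=1$, and its derivative in $v$ there is $-U'_\tau(1)\neq0$. So it defines an analytic function $v(H,K,C)$ near $\Phi(S_0)$. For $\tau=\tau_*(v)$ the form $\theta$ is a nonzero multiple of $dv$. We may therefore treat $v$ as a constant in (\ref{main}) and (\ref{ler}), and
\[
\alpha_*=G\,d\psi=\frac{G}{\xi^2+\eta^2}\,(\xi\,d\eta-\eta\,d\xi),\qquad G=\int_1^u j\,\bigl(f-\tau_*(v)\bigr)\,du,
\]
solves (\ref{main}).

The function $G$ vanishes for $u=1$ and for $u=v$. By (\ref{sq}),
\[
\xi^2+\eta^2=2A(u)\bigl(U_\tau(v)-U_\tau(u)\bigr)
\]
is $(1-u)(v-u)$ times a nonvanishing analytic function. Hence $\alpha_*$ is analytic near $S_0$. The invariant functions $\xi,\eta$ vanish to second order at the upper vertical rotations, so $\alpha_*$ vanishes there to third order. Cutting $\alpha_*$ off in a thin neighbourhood of $S_0$ gives $\alpha_0$ with $\rho_{\alpha_0}$ close to $1$.

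By Proposition \ref{p-rel}(ii) and (\ref{phidot}), on $S_1$ the quantity $V_K+f$ has the sign of $C$ and is bounded away from zero. So $C(V_K+\tau)>0$ on $S_1$ for $\tau=C\max\beta$. The same inequality holds for $\tau=\tau_*$ near $S_0$, where $\tau_*-f$ is small. By Proposition \ref{p-rel}(i),(iii), a point of $S_1$ whose image is close to $\Phi(S_0)$ is close to $S_0$. It remains to take a convex combination of these two functions that equals $\tau_*$ near $\Phi(S_0)$ and $C\max\beta$ outside a slightly larger neighbourhood.
\end{proof}

We fix this $\tau$. Let $F_0(H,K,C)$ solve $\partial_KF_0=\tau\,\partial_HF_0$, with $F_0=H$ at $K=0$. Since $\tau$ is bounded for bounded $C$, the solution exists on $\mathbb R^3$, and $dF_0$ is a positive multiple of $\theta$.

\subsection{Singular fibres}

\begin{prop}\label{p-star}
Let $b\subset\mathcal B$ be a fibre on which $K=K_b$. The fibres near $b$ in the same level of $(F_0,C)$ are regular tori. They form finitely many families, each parameterized by $K$ on one side of $K_b$. There is at most one family on the side $C(K-K_b)<0$. If $b$ meets $S_0$, there is at most one on each side.
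\end{prop}

\begin{proof}
The fibre is regular outside $S$, so it suffices to study the Hill set near the singular value of $u$.

Let $b$ meet $S_1$ at $u=u_*$. Since $C(V_K+\tau)>0$, the Hill set near $u_*$ has the form $C\,(K-K(u))\le0$ with a smooth function $K(u)$. The analytic set $V'=0$ is a finite union of arcs issuing from $(u_*,K_b)$. Along each of them $K$ is strictly monotone, because $V$ is not constant in $u$. So is $F_0$, because $\theta=(V_K+\tau)\,dK$ on these arcs. Hence the level contains no other precession nearby, and $K(u)$ is strictly monotone on each side of $u_*$. For $C(K-K_b)<0$ the Hill set near $u_*$ is thus one interval. On the other side it has at most two components.

If $b$ meets $S_0$, the level is $v=1$. Near $u=1$ the Hill set is
\[
\eta^2\le2A\bigl(U_\tau(1)-U_\tau(u)\bigr).
\]
The right side is $(1-u)^2$ times a positive analytic function. So the Hill set is $K_-(u)\le K\le K_+(u)$, with nonconstant analytic functions $K_\pm$ equal to $K_b$ at $u=1$. Their derivatives do not vanish for $u<1$ close to $1$. Hence there are no precessions nearby, and for each $K$ the Hill set near $u=1$ is an interval or empty.
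\end{proof}

\begin{prop}\label{p-pos}
Let $\Lambda\subset\mathcal B$ be a compact union of fibres. Let $\alpha$ be a compactly supported basic form that satisfies (\ref{main}) near $\Lambda$. Suppose that
\begin{equation}\label{area}
\int_{\mathcal D}\rho_\alpha\,dp\wedge du>0
\end{equation}
for every $\Sigma$ and every component $\mathcal D$ of $\Sigma\setminus\Lambda$. Then there is another such form with $\rho>0$ everywhere.
\end{prop}

The unbounded component has infinite area, so (\ref{area}) concerns only the interiors of loops.

\begin{proof}
On $S_0$ we have $\rho_\alpha=1$. On $S_1\cap\Lambda$ we have $\theta=(V_K+\tau)\,dK$, so (\ref{main}) gives
\[
\rho_\alpha=\frac{V_K+f}{V_K+\tau}>0 .
\]
Let $\phi_t$ be the flow of $P_0dF_0$. Every orbit in $\Lambda$ tends to $S$, so every invariant probability measure on $\Lambda$ is supported in $S$. By the usual compactness argument, $T^{-1}\int_0^T\rho_\alpha\circ\phi_t\,dt>0$ on $\Lambda$ for large $T$. Replace $\alpha$ by
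\[
\alpha-\chi\,dF_0,\qquad \chi=\int_0^T(1-t/T)\,(\rho_\alpha-1)\circ\phi_t\,dt .
\]
This replaces $\rho_\alpha$ by its time average. It changes neither (\ref{main}) nor, by Stokes' theorem, the integrals (\ref{area}). So we may assume that $\rho_\alpha>0$ near $\Lambda$.

The set $\{\rho_\alpha\le0\}$ is now compact and avoids $\Lambda$ and the vertical rotations. Fix $\Sigma$ and a component $\mathcal D$ that meets this set, and let $\zeta=\rho_\alpha\,dp\wedge du$. By (\ref{area}) there is $\chi\in C_c^\infty(\mathcal D)$ with $0\le\chi\le1$, equal to $1$ where $\zeta\le0$, and with $\int\chi\zeta>0$. Choose a compactly supported form $\zeta_1\ge0$ on $\mathcal D$, positive on $\operatorname{supp}\chi$, with the same integral as $\chi\zeta$. Then $\zeta_1-\chi\zeta=d\epsilon$, where $\epsilon$ has compact support in $\mathcal D$, and
\[
\zeta+d\epsilon=(1-\chi)\zeta+\zeta_1>0 .
\]

Do this in each component, and extend the resulting correction to a basic form with compact support disjoint from $\Lambda$. It makes $\rho$ positive on $\Sigma$, and hence for all nearby $(K,C)$. Outside a compact set of values $(K,C)$ no correction is needed. Finally, glue the corrections by a partition of unity in $(K,C)$. Its derivatives drop out of $d\alpha\wedge dK$, so the new $\rho$ is a convex combination of positive functions.
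\end{proof}

\begin{prop}\label{p-sing}
There is a compactly supported basic form $\alpha$ with $\rho_\alpha>0$ that satisfies (\ref{main}) near $\mathcal B$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the part of $\mathcal B$ in one level of $(F_0,C)$. By Proposition \ref{p-star} it is a finite union of fibres. We first solve the problem near $\Lambda$, in the form $\alpha_0+\alpha_1$. The equation for $\alpha_1$ is
\[
d\alpha_1\wedge\theta=\zeta\wedge\theta,\qquad\text{where}\quad \zeta\wedge\theta=(f-\tau)\vol-d\alpha_0\wedge\theta .
\]
The map $(F_0,C)$ is a submersion of $\mathcal R$ along $\Lambda$. So $\zeta$ is a family of 2-forms on its level surfaces, and it vanishes near $S_0$.

The intersection of $\operatorname{supp}\zeta$ with a fibre of $\Lambda$ is compact in $\mathcal R$. It has a neighbourhood, avoiding the other fibres of $\Lambda$, that is the product of a connected level surface and a disc of values $(F_0,C)$. Cut $\zeta$ off in this product without changing it near $\Lambda$. Then subtract a multiple of a bump form supported away from $\Lambda$, so that the integral over each level surface is zero. The Poincar\'e lemma with compact supports and parameters now gives $\alpha_1$, with compact support in $\mathcal R$.

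Near a regular point of each loop of $\Lambda$ take a local coordinate $t$ along the loop. The form $\chi(t)\,dt$, with a bump function $\chi$ and cut off away from the loop, is closed near $\Lambda$. Adding multiples of such forms, we make the integrals of $\alpha_1$ over all loops of $\Lambda$ vanish. Then $\alpha_0+\alpha_1$ has the same integrals (\ref{area}) as $\alpha_0$, and these are positive. Proposition \ref{p-pos} gives a form with $\rho>0$ that solves (\ref{main}) near $\Lambda$. By compactness, it solves (\ref{main}) near the part of $\mathcal B$ lying over a small disc of values $(F_0,C)$.

Cover the image of $\mathcal B$ by finitely many such discs, with forms $\alpha^{(i)}$ and a subordinate partition of unity $\chi_i(F_0,C)$. Since $d\chi_i\wedge\theta=0$, the form $\sum\chi_i\alpha^{(i)}$ solves (\ref{main}) near $\mathcal B$. The functions $\chi_i$ are constant on each loop. By Stokes' theorem, the integral (\ref{area}) over the interior of a loop is therefore a convex combination of the positive integrals of the forms $\alpha^{(i)}$. It remains to apply Proposition \ref{p-pos} with $\Lambda=\mathcal B$.
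\end{proof}

\subsection{Conformally Hamiltonian equations of motion}

Fix $\alpha$ as in Proposition \ref{p-sing}. A fibre outside $\mathcal B$ is a regular torus, a precession with $V''>0$, or a vertical rotation at which $V$ increases away from the pole. The last two are nondegenerate elliptic orbits of the integrable system $(H,K)$ on the leaf. Indeed, at such a vertical rotation the quadratic part of $K$ is the angular momentum of a plane isotropic oscillator. The quadratic part of $H$ is its energy plus a multiple of this momentum.

We use the action-angle theorem and its elliptic version, due to Eliasson and to Dufour and Molino; see \cite[Theorem 2.1]{mz}, which includes smooth dependence on parameters. Near each of these fibres there is a Hamiltonian action of $\mathbb T^2$, smooth in $C$, whose orbits are the fibres. In suitable coordinates it acts by translations and plane rotations. Its momenta, together with $C$, are related to $(H,K,C)$ by a diffeomorphism. Smooth invariant functions are then smooth functions of $(H,K,C)$ \cite{sch}.

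Let $\nu$ be the average of $f_\alpha$ over the torus. Choose $2\pi$-periodic generators $Z,Z_1$, so that $X^\alpha_H=c_1Z_1+c_2Z$ with $c_1\ne0$. The function
\[
\chi=\frac1{2\pi c_1}\int_0^{2\pi}t\,(f_\alpha-\nu)\circ\exp(tZ_1)\,dt
\]
is the unique $Z$-invariant solution with zero mean of $X^\alpha_H(\chi)=f_\alpha-\nu$. So $\nu$ and $\chi$ are well defined on $\mathcal M\setminus\mathcal B$. Near $\mathcal B$ we have $f_\alpha=\tau$, hence $\nu=\tau$ and $\chi=0$. Both functions therefore extend smoothly to $\mathcal M$. Moreover, $\nu$ is bounded on each leaf, since $f_\alpha=C\beta$ outside a compact set.

The diffeomorphism $\Psi:\varphi\mapsto\varphi+\chi$ preserves every fibre, and (\ref{fal}) becomes
\begin{equation}\label{twist}
Y=\rho_\alpha\,\Psi_*\bigl(X^\alpha_H+\nu Z\bigr).
\end{equation}

\begin{prop}\label{p-int}
There are smooth functions $F$ and $\ell>0$ on $\mathcal M$ with $dF=\ell\,(dH+\nu\,dK)$ along the leaves.
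\end{prop}

\begin{proof}
Near any fibre $b$ the function $\nu$ is a smooth function of $(H,K,C)$. So there is a local solution $G_b(H,K,C)$ of $\partial_KG=\nu\,\partial_HG$, with $\partial_HG_b>0$ and $G_b(b)=0$. We work on a leaf $C=c\ge0$. For $c<0$ the direction of $K$ is reversed.

The fibres near $b$ with $G_b=0$ and $C=c$ form a star with centre $b$. It has finitely many arms, each consisting of regular tori parameterized by $K$, and \emph{at most one arm lies on the side $K<K_b$}. This is clear for a regular torus. For $b\subset\mathcal B$ it is Proposition \ref{p-star}.

If $b$ is elliptic, the nearby fibres correspond bijectively to the points of a region in the $(K,H)$-plane. This region is bounded by curves $H=h(K)$ of precessions issuing from $b$. On these precessions $Y=\rho_\alpha(h_K+\nu)Z$. By Proposition \ref{p-rel}(iv), $h_K+\nu\neq0$ near $b$, except possibly at $b$. So the curve $G_b=0$ meets the boundary only at $b$, and there is at most one arm on each side.

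The stars glue into graphs. Let $\Gamma$ be a connected one. Along an embedded path in $\Gamma$ the function $K$ has no interior local maximum. Hence $\Gamma$ is a tree, and each such path consists of at most two pieces on which $K$ is monotone. On these pieces $|dH/dK|=|\nu|$ is bounded, while $H\ge K^2/2I_1-\mathrm{const}$ by (\ref{sep}). So the fibres of $\Gamma$ stay in a compact subset of $\mathcal M$.

In fact $\Gamma$ is compact. Otherwise it contains a ray that leaves every compact subgraph. Along this ray $K$ is eventually monotone, so $K$ and $H$ converge, and the fibres converge to a fibre $b$. The tail of the ray then lies in the star of $b$, a contradiction.

Near a regular torus, any two local solutions are related by $G_2=\Xi(G_1,C)$ with $\partial\Xi/\partial G_1>0$. So a local solution given on one arm of a star extends uniquely, as a germ, to the whole star. Since $\Gamma$ is a compact tree, we obtain one solution $G$ in a neighbourhood of the union of its fibres. After shrinking the neighbourhood, this union is exactly the set $\{G=0,\ C=c\}$. For a bump function $\chi_0\ge0$ with $\chi_0(0)>0$ and small support, the form
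\[
\chi_0(G)\,\chi_0(C-c)\,dG=\ell_\Gamma\,(dH+\nu\,dK)
\]
has compact support and is closed along the leaves. Here $\ell_\Gamma\ge0$, and $\ell_\Gamma>0$ on $\Gamma$.

Countably many sets $\{\ell_\Gamma>0\}$ cover $\mathcal M$. Adding these forms with rapidly decreasing positive coefficients, we get a closed form $\ell\,(dH+\nu\,dK)$ with smooth $\ell>0$. The leaves are $\mathbb R^2$-bundles over $S^2$, hence simply connected. Integration along the leaves, starting from the lower vertical rotations, gives $F$.
\end{proof}

Let $P_\alpha$ be the Poisson bivector with leafwise symplectic form $\Omega_\alpha$, and let $P=\Psi_*P_\alpha$. The functions $F$ and $\ell$ are $Z$-invariant, hence $\Psi$-invariant. From (\ref{dec}), (\ref{twist}) and Proposition \ref{p-int} we get
\[
X=\frac{\lambda\rho_\alpha}{g\,\ell}\;PdF,\qquad PdC=0,\qquad PdK=Z .
\]
The forms $\Omega_{t\alpha}$, $0\le t\le1$, are symplectic, because $\rho_{t\alpha}=1-t+t\rho_\alpha$. Since $\alpha$ has compact support, Moser's method \cite{mos} gives a diffeomorphism of $\mathcal M$ that takes $P_0$ to $P_\alpha$. So $P$ is isomorphic to the Lie--Poisson bivector. This proves part (a).

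The Hamiltonian $F$ has to differ from the energy. Indeed, choose $C$ so that $U'(0)=0$. At the point with $u=0$ and $\omega\parallel r$, the differential $dH$ is proportional to $dC$, while $Y=fZ\ne0$. So no bivector with Casimir function $C$ generates a positive multiple of $X$ from $H$.

\section{The Routh sphere without gravity}

For $\mu=0$ the zero section $M=0$ consists of rest states, and $dH$ vanishes on it. Part (c) is therefore contained in the following statement. Its proof starts from the standard passage to the lowest homogeneous term of a tensor invariant, cf.\ \cite{koz}.

\begin{prop}
Let $\mu=0$ and $a\Delta\neq0$, and suppose that (\ref{cham}) holds near the zero section. Then $\operatorname{rank}P\le2$ on the zero section, and $dF$ does not vanish identically on it.
\end{prop}

\begin{proof}
Suppose the contrary. Give $M$ weight $1$ and $\partial/\partial M$ weight $-1$, and expand all objects in Taylor series in $M$. The field $X/N$ starts with the term $X_1=X/N_0(\g)$ of weight $1$. The series of $P$ starts in weight at least $-2$. The homogeneous terms of $F$ are integrals of $X$, and the one of weight $0$ is constant.

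If $P$ had no terms of negative weight, its rank on the zero section would be at most two, and $F$ would need a linear term to produce $X_1$. So the lowest nonzero term $P_k$ has $k=-2$ or $k=-1$. For its bracket $\{\g_i,\g_j\}=0$. The field $X/N$ preserves $P$, so $X_1$ preserves $P_k$. If $F_j$ is the lowest nonconstant term of $F$, then $P_kdF_j$ is $0$ or $X_1$.

\emph{Integrals on a family of tori.} Put $E=Bw^2/2x+n^2/2I_3x$, which is an integral by (\ref{sep}). Let $\mathcal O$ be the set where $E>0$, $K>0$ and $n(1)<0<n(-1)$. It contains an open set of momenta over every $\g$ with $|u|<1$.

For $t=0$ the right side of (\ref{vpp}) is positive, since $x|\Delta|<g^2$ when $\Delta<0$. So all critical points of $V$ are nondegenerate minima, and the only one is the zero $u_0$ of $n$. Thus $\mathcal O$ is a connected family of regular tori, one for each value of $(E,K,C)$.

Let $\Theta$ be the increment of $\varphi$ over one period of $u$. It is analytic and homogeneous of degree $0$ in the momenta. As $E\to0$ it tends to the value of $2\pi g\sqrt B/(\sqrt{I_3}\,D)$ at $u_0$. This function of $u_0$ is not constant. For $I_1\ne I_3$ the polynomials $g^2B$ and $D^2$ have different degrees, and for $I_1=I_3$ we have $g^2=I_1B$, where $B$ is not proportional to $D$. So nonresonant tori are dense, and every continuous integral on $\mathcal O$ is a function of $(E,K,C)$.

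If $J$ is such an integral and $wJ$ is polynomial in the momenta, then $J$ is a polynomial in $E,K,C$. Indeed, $wJ$ is odd in $w$, so for fixed $u$ the function $J$ is a polynomial in $w^2,K,C$.

\emph{The integrals commute.} The brackets of $E,K,C$ with respect to $P_k$ are integrals. They define a bivector $\Pi$ in the three-dimensional space of these variables, and $\Pi\,dF_j=0$. On the Poincar\'e section $w=0$, $u<u_0$, the induced bracket is preserved by the return map $\varphi\mapsto\varphi+\Theta$. For $J\in\{E,K,C\}$ this means
\[
\{\varphi,J\}(\varphi+\Theta)=\{\varphi,J\}(\varphi)+\Pi(d\Theta,dJ).
\]
Averaging over $\varphi$ gives $\Pi\,d\Theta=0$. The functions $F_j$ and $\Theta$ have degrees $j>0$ and $0$, so they are independent on a dense set. Hence $\Pi=0$.

\emph{The invariance equations.} For $w\neq0$ use the coordinates $u,\varphi,E,K,C$. Since $\Pi=0$ and $\{u,\varphi\}=0$,
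\[
P_k=X_1\wedge\mathsf V+Z\wedge\mathsf W ,
\]
where $\mathsf V$ and $\mathsf W$ are combinations of $\partial_E,\partial_K,\partial_C$. Up to sign, their coefficients are the components of $P_kdJ$ in the frame $X_1,Z$. So they are smooth on $\mathcal O$. Multiplied by $w$, they are polynomial in the momenta. Expanding $\mathcal L_{X_1}P_k=0$ gives
\[
X(\mathsf W)=0,\qquad X(\mathsf V)=-Z(N_0)\,\mathsf W,\qquad \mathsf V(\dot\varphi/w)+\mathsf W(N_0/w)=0 ,
\]
where $X$ acts on the coefficients.

Denote the average over $\varphi$ by a bar. The coefficients of $\mathsf W$ and $\bar{\mathsf V}$ are integrals, hence polynomials in $E,K,C$, and
\begin{equation}\label{av}
\bar{\mathsf V}(\dot\varphi/w)+\mathsf W(\bar N_0/w)=0 .
\end{equation}
The fields $\bar{\mathsf V}$ and $\mathsf W$ do not both vanish. Otherwise the second equation would give $\mathsf V=\bar{\mathsf V}=0$, and so $P_k=0$.

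The weights of $\bar{\mathsf V}$ and $\mathsf W$ are $k-1$ and $k$. For $k=-2$ this leaves $\bar{\mathsf V}=0$ and $\mathsf W=\mathrm{const}\cdot\partial_E$, and then (\ref{av}) forces $\mathsf W=0$. For $k=-1$ we have
\[
\bar{\mathsf V}=v\,\partial_E,\qquad \mathsf W=w_1\partial_K+w_2\partial_C+(l_1K+l_2C)\,\partial_E
\]
with constants $v,w_1,w_2,l_1,l_2$. Since $Bw^2=2xE-n^2/I_3$, equation (\ref{av}) becomes
\[
v\dot\varphi+\bar N_0\Bigl(l_1K+l_2C-\frac{n\,(gw_2-I_3zw_1)}{I_1I_3x}\Bigr)=0 .
\]
This is a linear form in $\omega_3$ and $\sigma$. Its $\omega_3$-coefficient gives
\begin{equation}\label{e1}
v+\bar N_0\,(l_1g+l_2I_3z)=0 .
\end{equation}
Eliminating $v$ from the $\sigma$-coefficient, we get
\begin{equation}\label{e2}
l_2q_1-\frac{w_2g^2}{I_1I_3}+g\Bigl(l_1u+\frac{w_1z}{I_1}\Bigr)=0 .
\end{equation}

Because $\Delta\ne0$, the function $g(u)$ is not rational, so $l_1u+w_1z/I_1\equiv0$. Because $a\neq0$, this gives $l_1=w_1=0$. Now (\ref{e1}) at $u=-a$ gives $v=0$, and then $l_2=0$. Finally (\ref{e2}) gives $w_2=0$. So $\bar{\mathsf V}=\mathsf W=0$, a contradiction.
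\end{proof}

\section{Conclusion}

For the heavy Routh sphere, the expansion of $X$ in two commuting Hamiltonian fields found in \cite{bt} can be reduced to a single term on the whole phase space. After a smooth change of variables and of time, the system is Hamiltonian on $e^*(3)$, and $H$, $K$, $C$ remain in involution. Without gravity, the rest states obstruct every such representation of constant rank four unless $a\Delta=0$.

Two questions remain. The bracket of Section 4 is constructed with partitions of unity, and we do not know whether it can be chosen real analytic. In the weightless case we have not excluded brackets that degenerate on the whole zero section, combined with a Hamiltonian that has a term linear in momenta.

\end{document}
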